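# The spectrum of a singular Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider operators $f\mapsto\int f(\gamma_t(x))\kappa(t,x)K(t)\,dt$, where $K$ is a Calderón–Zygmund kernel and $\gamma$ satisfies the curvature condition of Christ, Nagel, Stein, and Wainger. We show that the spectrum of such an operator on $L^p$ is the same for all $1<p<\infty$, and that the $L^p$ norm of the resolvent is bounded by a power of its $L^2$ norm. In particular, the self-adjoint ones have a smooth functional calculus on $L^p$. No group invariance is assumed. This is deduced from a theorem on systems of fractional Radon transforms of any order $m\ge0$: a parametrix on one non-isotropic Sobolev space yields a parametrix throughout the interior of the range of boundedness. The spectrum can depend on $p$ if the curvature condition fails at a single point. It can also depend on $p$ for the sum of two Hilbert transforms along curves, each of which satisfies the condition.

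**Contents.** 1. Introduction · 2. Definitions: Vector fields · 3. Definitions: Surfaces and kernels · 4. Results: Sobolev spaces · 5. Results: Parametrices and spectra · 6. Proofs: Scaling · 7. Proofs: Sobolev spaces · 8. Proofs: An almost commuting decomposition · 9. Proofs: Parametrices · 10. Optimality

## 1. Introduction

Christ, Nagel, Stein, and Wainger [CNSW99] proved that the singular Radon transforms
$$Tf(x)=\int f(\gamma_t(x))\,\kappa(t,x)\,K(t)\,dt\tag{1.1}$$
are bounded on $L^p$, $1<p<\infty$. Here $x$ ranges over $\mathbb R^n$ or a closed manifold, $\gamma$ is smooth with $\gamma_0(x)=x$, and $\kappa$ is smooth and compactly supported. The kernel $K$ is a Calderón–Zygmund kernel supported near $0\in\mathbb R^N$. Their hypothesis is the *curvature condition*: the vector fields in the Taylor expansion of $\gamma$ at $t=0$ satisfy Hörmander's condition.

To solve the equation $\lambda f-Tf=g$ one needs more than boundedness. The equation is often easy to solve in $L^2$, for instance when $T$ is self-adjoint and $\lambda$ is not real. The question is whether the solution operator is then bounded on $L^p$. For pseudodifferential operators this follows from the symbolic calculus, while for general Calderón–Zygmund operators it is false. We answer the question for (1.1).

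**Theorem 1.1.** *Suppose $\gamma$ satisfies the curvature condition on the $x$-support of $\kappa$, and the support of $K$ is sufficiently small.*

1. *The spectrum of $T$ on $L^p$ does not depend on $p\in(1,\infty)$.*
2. *For each $p\in(1,\infty)$ there is $C=C(p,T)$ such that, for all $\lambda$ outside the spectrum,*
$$\|(\lambda-T)^{-1}\|_{L^p\to L^p}\le C\big(1+\|(\lambda-T)^{-1}\|_{L^2\to L^2}\big)^C.\tag{1.2}$$
3. *If $T$ is self-adjoint, then $\|e^{i\tau T}\|_{L^p\to L^p}\le C(1+|\tau|)^C$ for $\tau\in\mathbb R$, and $F(T)$ is bounded on $L^p$ for every $F\in C^\infty(\mathbb R)$.*

*Proof.* By Remark 3.5, this is contained in Theorem 5.3 and Corollary 5.4. ∎

Our main result, Theorem 5.2, is more general. The function $\gamma$ determines a Carnot–Carathéodory geometry, and we allow matrices of sums of products of operators (1.1) which share this geometry. We also allow operators of positive order, acting on the associated Sobolev spaces. For these, the theorem turns an $L^2$ energy inequality into a maximal $L^p$ estimate (Corollary 5.5).

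The idea of the proof is as follows. Let $S$ be an inverse on one $L^p$ space. We cut $S$ into blocks which are localized in space and which span about $h$ dyadic frequencies. The sum of the diagonal blocks is bounded on every $L^q$, $1<q<\infty$, with norm $O(2^{Ch})$. It is an approximate inverse to the extent that the cutoffs commute with $T$. Ordinary slowly varying cutoffs give an error of about $1/h$, which is too large to be useful.

We build the cutoffs instead by mollifying at a very small *Euclidean* radius in the coordinates adapted to each Carnot–Carathéodory ball. These commute with $T$ up to $O(2^{-ch})$. Interpolating $2^{-ch}$ against $2^{Ch}$ moves $1/p$ by an amount independent of $\|S\|$, and finitely many steps reach any exponent.

Section 1.1 states a global version on nilpotent groups, and Section 1.2 discusses earlier work. Sections 2 and 3 contain the definitions, and Sections 4 and 5 the general statements. The longer proofs occupy Sections 6–9. Section 10 gives the two counterexamples.

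### 1.1 The group invariant case

Let $G$ be a homogeneous group with dilations $x\mapsto r\cdot x$, and give $\mathbb R^N$ dilations $t\mapsto r\cdot t$. Let $g:\mathbb R^N\to G$ be smooth with $g(r\cdot t)=r\cdot g(t)$, and suppose $\gamma_t(x)=xg(t)$ satisfies the curvature condition. For $\varsigma\in C_0^\infty(\mathbb R^N)$ with $\int\varsigma=0$, set
$$Tf(x)=\sum_{i\in\mathbb Z}\int f\big(x\,g(2^{-i}\cdot t)\big)\,\varsigma(t)\,dt.\tag{1.3}$$
Such operators, which include Hilbert transforms along homogeneous curves, were studied by Christ [Chr85] and by Ricci and Stein [RS88]. They are bounded on $L^p(G)$, $1<p<\infty$.

**Theorem 1.2.** *The spectrum of (1.3) on $L^p(G)$ does not depend on $p\in(1,\infty)$, and (1.2) holds.*

*Proof.* See Section 9.1. ∎

### 1.2 Past work

Inverses of homogeneous singular integrals on $\mathbb R^n$ were studied by Calderón and Zygmund [CZ56], and inverses of pseudodifferential operators by Beals [Bea77]. On homogeneous groups, Christ and Geller [CG84] showed that the $L^2$ inverse of a smooth homogeneous singular integral is again such an operator. Christ [Chr88a, Chr88b] treated kernels of limited regularity, Głowacki [Gło12] treated non-homogeneous symbols, and Kępa [Kęp16] treated flag kernels on the Heisenberg group.

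These are the closest results we know. They identify the kernel of the inverse, which we do not attempt. However, they do not reach kernels carried by curved submanifolds, and those in a non-Euclidean geometry rely on translation invariance. We know of no earlier version of Theorem 1.2 even for a Hilbert transform along a curve in the Heisenberg group. The general problem of $p$-independence of spectra for operators of Fourier analysis is discussed in [CFS15].

There is no abstract reason for Theorem 1.1 to hold. Šneĭberg's theorem [Šne74] gives invertibility only for $p$ in a neighborhood of $2$ which depends on $\lambda$. Tchamitchian [Tch87] constructed, for a given $p\ne2$, a Calderón–Zygmund operator which is invertible on $L^2$ but not on $L^p$.

We use two substantial results. One is the scaling theorem of Nagel, Stein, and Wainger [NSW85], in the form given by Street [Str11]. The other is Street's $L^2$ almost orthogonality lemma [Str17], which rests on [CNSW99] and [Str12]. Our Sobolev spaces are a version of those in [Str17].

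Several techniques are also borrowed. Localizing an inverse by almost commuting cutoffs goes back to Sjöstrand [Sjö95]. The use of such cutoffs to move between exponents, for operators living at a single scale, appears in work of Shin and Sun [SS09] and Tessera [Tes10]. The reproducing formula in Section 7 follows Coifman's method (see [DJS85]). Playing a small $L^2$ bound against a logarithmic Hörmander constant is standard for rough singular integrals (cf. [DR86]). The new ingredient is the decomposition of Section 8, which handles all scales at once.

## 2. Definitions: Vector fields

Let $M$ be a compact connected $n$-dimensional manifold without boundary, with a smooth positive density. We write $B^n(r)$ for the Euclidean ball of radius $r$ about $0$.

**Definition 2.1.** A *geometry* is a finite list of real smooth vector fields $X_1,\dots,X_q$ which span every tangent space, together with degrees $d_\alpha\in[1,\infty)$. A vector field *has degree at most $e$* if it is a $C^\infty(M)$-linear combination of those $X_\alpha$ with $d_\alpha\le e$. We require that $[X_\alpha,X_{\alpha'}]$ have degree at most $d_\alpha+d_{\alpha'}$.

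Fix a geometry and an integer $d\ge\max d_\alpha$. The ball $B(x,r)$ consists of the points reached from $x$ in unit time by a path with velocity $\sum c_\alpha r^{d_\alpha}X_\alpha$, where $\|\sum c_\alpha^2\|_\infty<1$. Let $\rho$ be the corresponding metric, and put $v_j(x)=|B(x,2^{-j})|$.

**Theorem 2.2** ([NSW85, Str11]; see also [Str17, Theorem 8.1]). *The density is doubling with respect to $\rho$. There are $\xi>0$ and, for $x\in M$ and integers $j\ge0$, smooth embeddings $\Phi=\Phi_{x,j}:B^n(1)\to B(x,2^{-j})$ with the following properties, uniformly in $x$ and $j$.*

- *$\Phi(0)=x$ and $B(x,\xi2^{-j})\subseteq\Phi(B^n(1/4))$.*
- *The Jacobian of $\Phi$ is comparable to $v_j(x)$.*
- *The pullbacks $Y_\alpha$ of $2^{-jd_\alpha}X_\alpha$ are bounded in $C^\infty$, and at each point some $n\times n$ minor of $(Y_1|\cdots|Y_q)$ is $\gtrsim1$ in absolute value.*

Fix a large number $\sigma$, exceeding $m+1$ for every order $m$ considered below, and an integer $H\ge8(\sigma+1)$. Let $\|g\|_{(j)}$ be the sum of the sup norms of all derivatives of $g$ of order at most $H$ in the vector fields $2^{-jd_\alpha}X_\alpha$. Then $\|g\|_{(j)}\approx\sup_x\|g\circ\Phi_{x,j}\|_{C^H}$, and
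$$\|g\|_{(j)}\le\|g\|_{(l)}\le2^{dH(j-l)}\|g\|_{(j)},\qquad l\le j.$$

## 3. Definitions: Surfaces and kernels

A *family* is a smooth map $\gamma_t:M\to M$, defined for $t$ near $0\in\mathbb R^N$ with $\gamma_0=\mathrm{id}$, together with exponents $e_1,\dots,e_N\ge1$. We write $r\cdot t=(r^{e_1}t_1,\dots,r^{e_N}t_N)$ and $\deg\beta=\sum\beta_ie_i$. Multiplication without a dot is ordinary scalar multiplication. Define vector fields $W(t)$ and $W_\beta$ by
$$W(t)\big|_{\gamma_t(x)}=\frac{d}{d\epsilon}\Big|_{\epsilon=1}\gamma_{\epsilon t}(x),\qquad W(t)\sim\sum_{|\beta|>0}t^\beta W_\beta .$$
The curvature condition at $x$ says that the $W_\beta$ and their iterated brackets span $T_xM$. See [Str12] for the equivalence with the formulations in [CNSW99]. We assign to $W_\beta$ the degree $\deg\beta$, and add degrees under brackets.

**Definition 3.1.** The family $\gamma$ is *controlled* if each $W_\beta$ has degree at most $\deg\beta$. It *generates the geometry* on an open set $O$ if, on $O$, each $X_\alpha$ is a smooth combination of the $W_\beta$ and their brackets of degree at most $d_\alpha$.

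Both properties pass to $\gamma_t^{-1}$. Indeed, write $f\circ\gamma_t\sim\mathcal Yf$ as a formal series in $t$. Then $\sum t_i\partial_{t_i}\mathcal Y=\mathcal YW$, and for the inverse family $W$ is replaced by $-\mathcal YW\mathcal Y^{-1}$. The coefficient of $t^\beta$ in this series is a Lie polynomial of degree $\deg\beta$ in the $W_{\beta'}$, and the roles of $\gamma$ and $\gamma^{-1}$ can be exchanged.

The *exponential family* $\eta_t=\exp(\sum t_\alpha X_\alpha)$, with exponents $d_\alpha$, is controlled and generates the geometry on $M$.

From now on, $a>0$ is a small number. It depends on the geometry and on the finitely many families, open sets $O$, and compact subsets of $O$ under discussion.

**Definition 3.2.** A *piece of scale $i$* along a controlled family $\gamma$ is an operator
$$Af(x)=\int f(\gamma_{2^{-i}\cdot t}(x))\,\kappa(2^{-i}\cdot t,x)\,d\varsigma(t),$$
where $\kappa$ is smooth and $\varsigma$ is a finite complex measure on $B^N(a)$.

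**Definition 3.3.** A *Radon operator of order $m\ge0$* is a sum $T=\sum_{i\ge0}2^{im}T_i$. Here $T_i$ is a piece of scale $i$, the functions $\gamma$ and $\kappa$ do not depend on $i$, and the measures $\varsigma_i$ have bounded total variation and satisfy
$$\int t^\beta\,d\varsigma_i=0\qquad(i\ge1,\ \deg\beta\le m).$$
When $m=0$ we also require that the $\varsigma_i$ have densities bounded in $C_0^\infty(B^N(a))$, and that $\gamma$ generate the geometry near the $x$-support of $\kappa$.

No curvature is required when $m>0$. For example, the truncated fractional derivative $\mathrm{p.v.}\int_{-a}^a(f-f\circ e^{tX_\alpha})|t|^{-1-m/d_\alpha}dt$, with $0<m<2d_\alpha$, is a Radon operator of order $m$.

**Definition 3.4.** A *Radon system of order $m$* is a rectangular matrix whose entries are finite sums of Radon operators of order $m$. When $m=0$ we also allow finite products. The families may vary from term to term, but the geometry is fixed.

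By a change of variables, the transpose of a piece is a piece along $\gamma^{-1}$ with the same measure. Hence the adjoint of a Radon system is a Radon system.

**Remark 3.5.** The operators of Theorem 1.1 fit this framework. The usual dyadic decomposition of $K$ provides the $\varsigma_i$. If $\gamma$ satisfies the curvature condition on all of $M$, take as the geometry all the $W_\beta$ and their brackets of degree at most $d$, with $d$ so large that they span.

In general, choose open sets $O\Subset O'$ containing the $x$-support of $\kappa$, with the curvature condition holding on $O'$. Replace $\gamma_t(x)$ by $\gamma_{\chi(x)t}(x)$, where $\chi$ is a cutoff equal to $1$ on $O'$. In the Euclidean case, replace $\mathbb R^n$ by a large torus. Before taking brackets, add finitely many fields of degree $1$ which vanish on $O$ and span outside $O'$. Then $\gamma$ is controlled and generates the geometry on $O$. Both before and after passing to the torus, $T$ is the direct sum of the same operator on $L^p(O)$ and a zero operator. So the spectrum and the resolvent norms are unchanged.

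## 4. Results: Sobolev spaces

Choose $\phi\in C_0^\infty(B^q(2^{-d}a))$ with $\int\phi=1$ and $\int t^\beta\phi=0$ for $0<|\beta|\le H$. Define
$$Q_kf(x)=\int f(\eta_{2^{-k}\cdot t}(x))\phi(t)\,dt,\qquad D_0=Q_0,\quad D_k=Q_k-Q_{k-1}\ \ (k\ge1),$$
and $D_k=0$ for $k<0$. Since $\sum D_k=I$, multiplication by a smooth function is a Radon operator of order $0$.

**Definition 4.1.** For $|s|<\sigma$ and $1<p<\infty$, let $\mathcal X^p_s$ be the space of sequences $(g_k)_{k\ge0}$ with norm $\|(\sum|2^{ks}g_k|^2)^{1/2}\|_{L^p}$. Put $\mathcal If=(D_kf)_k$ and $\mathcal Sg=\sum D_lg_l$. The space $\mathrm{NL}^p_s$ is the completion of $C^\infty(M)$ in the norm $\|f\|_{s,p}=\|\mathcal If\|_{\mathcal X^p_s}$.

**Proposition 4.2.** *Each $\mathrm{NL}^p_s$ is a space of distributions, $\mathrm{NL}^p_0=L^p$, and $\mathcal S:\mathcal X^p_s\to\mathrm{NL}^p_s$ is bounded. Given a compact interval of exponents $p$, there is an operator $\mathcal G$, bounded on all the corresponding $\mathcal X^p_s$, such that $\mathcal S\mathcal G\mathcal I=I$.*

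*Proof.* See Section 7. ∎

Thus the $\mathrm{NL}^p_s$ are simultaneous retracts of the $\mathcal X^p_s$. Consequently:

- Operator bounds interpolate along segments in the variable $z=(s,1/p)$.
- A distribution lying in two of the spaces lies in those between them.
- $C^\infty$ is dense in the intersection of two of the spaces (truncate the sum $\mathcal S\mathcal G\mathcal If$). So extensions of an operator from $C^\infty$ are consistent.

We say that an operator of order $m$ is *bounded at* $z=(s,1/p)$ if it is bounded from $\mathrm{NL}^p_{s+m}$ to $\mathrm{NL}^p_s$. Put $p_\flat=\min(1/p,1-1/p)$.

**Theorem 4.3.** *For each Radon operator of order $m$ there is $\epsilon>0$ such that it is bounded at $(s,1/p)$ whenever $1<p<\infty$ and $-m-\epsilon p_\flat<s<\epsilon p_\flat$.*

*Proof.* See Section 7.1. For small $m$ and $s$, compare [Str17]. ∎

## 5. Results: Parametrices and spectra

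**Definition 5.1.** Let $T$ be a Radon system of order $m$. An open convex set
$$\Omega\subseteq(-\sigma,\sigma-m)\times(0,1)$$
is *admissible* if it meets the line $1/p=1/2$, and each Radon operator occurring in $T$ is bounded at each point of $\Omega$. A *left parametrix at* $z=(s,1/p)$ is a bounded operator $S:\mathrm{NL}^p_s\to\mathrm{NL}^p_{s+m}$ such that $ST-I$ is compact.

By Theorem 4.3, there is always an admissible set containing $[-m,0]\times(0,1)$.

**Theorem 5.2.** *Let $\Omega$ be admissible, and suppose $T$ has a left parametrix $S_0$ at $z_0=(s_0,1/p_0)\in\Omega$. Let $z=(s,1/p)\in\Omega$.*

1. *$T$ has a left parametrix $S$ at $z$ with $\|S\|\le C(1+\|S_0\|)^C$.*
2. *If $f\in\mathrm{NL}^{p_0}_{s_0+m}$ and $Tf\in\mathrm{NL}^p_s$, then $f\in\mathrm{NL}^p_{s+m}$.*

*The constant $C$ is independent of $S_0$. It is uniform when $T=T'+\lambda T''$, with $T',T''$ fixed and $\lambda$ bounded.*

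**Theorem 5.3.** *Let $T$ be a square Radon system of order $0$. Its spectrum on $L^p$ is independent of $p\in(1,\infty)$, and (1.2) holds. If $T$ is Fredholm on one such $L^p$, then it is Fredholm on all of them, with the same null space and the same index.*

Both theorems are proved in Section 9.

**Corollary 5.4.** *If such a $T$ is self-adjoint, then $\|e^{i\tau T}\|_{L^p\to L^p}\le C(1+|\tau|)^C$, and $F(T)$ is bounded on $L^p$ for $F\in C^\infty(\mathbb R)$.*

*Proof.* Integrate $e^{i\tau\lambda}(\lambda-T)^{-1}$ over the contour at distance $(1+|\tau|)^{-1}$ from an interval containing the spectrum, and use (1.2). For the second claim, we may assume $F$ has compact support and apply Fourier inversion. ∎

**Corollary 5.5.** *Let $T$ be a square Radon system of order $m>0$ such that*
$$\|f\|_{m/2,2}^2\lesssim|\langle Tf,f\rangle|+\|f\|_{L^2}^2,\qquad f\in C^\infty.$$
*If $1<p<\infty$ and $f,Tf\in L^p$, then $f\in\mathrm{NL}^p_m$ and $\|f\|_{m,p}\lesssim\|Tf\|_{L^p}+\|f\|_{L^p}$.*

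*Proof.* Proposition 4.2 and (6.2) below give $|\langle u,f\rangle|\lesssim\|u\|_{-m/2,2}\|f\|_{m/2,2}$. Hence $\|f\|_{m/2,2}\lesssim\|Tf\|_{-m/2,2}+\|f\|_{L^2}$. The inclusion $\mathrm{NL}^2_{m/2}\to L^2$ is compact, being the norm limit of the $Q_k$. So $T$ has closed range and finite dimensional null space between these Hilbert spaces. It therefore has a left parametrix at $(-m/2,1/2)$.

Theorem 5.2(1) gives a left parametrix at $(-m,1/p)$. Now apply Theorem 5.2(2) with $z=(0,1/p)$, and the closed graph theorem. ∎

## 6. Proofs: Scaling

For an operator $A$, write $\|A\|_2$ for its norm on $L^2$, and $\|A\|_*$ for the larger of its norms on $L^1$ and $L^\infty$. Thus $\|A\|_2\le\|A\|_*$. We say $A$ has *reach* $r$ if its Schwartz kernel is supported where $\rho(x,y)\le r$.

**Lemma 6.1.** *Let $\gamma$ be controlled and $\Phi=\Phi_{x,j}$. Then $\hat\gamma_t=\Phi^{-1}\circ\gamma_{2^{-j}\cdot t}\circ\Phi$ is defined on $B^N(a)\times B^n(7/8)$ and is bounded in $C^\infty$, uniformly in $x$ and $j$.*

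*Proof.* Expand $W$ by Taylor's formula with remainder of order $d$, and express the remainder in terms of the $X_\alpha$. This gives a finite sum
$$W(t)=\sum t^\beta\kappa_{\alpha\beta}(t,\cdot)X_\alpha,$$
with smooth coefficients, $|\beta|\ge1$, and $d_\alpha\le\deg\beta$. So the pullback $\widehat W(t)$ of $W(2^{-j}\cdot t)$ is bounded in $C^\infty$ and vanishes at $t=0$. The map $\hat\gamma_t$ is the flow, from $\epsilon=0$ to $\epsilon=1$, of the uniformly smooth field $\epsilon^{-1}\widehat W(\epsilon t)$. ∎

In particular, a piece $A$ of scale $i$ has reach $2^{-i}$ and satisfies $\|Ag\|_{(i)}\lesssim\|g\|_{(i)}$. Also $\|A\|_*\lesssim1$, because the Jacobians of $\gamma_t^{\pm1}$ are bounded.

Call $E$ a *bump of scale $l$* if it has a smooth kernel and reach $\lesssim2^{-l}$, and
$$\|E(\cdot,y)\|_{(l)}\lesssim v_l(y)^{-1},\qquad\|E(x,\cdot)\|_{(l)}\lesssim v_l(x)^{-1}.$$
If $\|g\|_{(l)}\lesssim1$, then $gE$ and $Eg$ are again bumps of scale $l$.

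**Lemma 6.2.** *Let $A$ be a piece of scale $i$ whose measure annihilates $t^\beta$ for $\deg\beta<\mu$, where $\mu\le H$. Let $l\le i$. Then $\|Ag\|_{L^\infty}\lesssim2^{-\mu(i-l)}\|g\|_{(l)}$. If $E$ is a bump of scale $l$, then $AE$ and $EA$ have reach $\lesssim2^{-l}$, their kernels are $O(2^{-\mu(i-l)}/v_l(y))$, and*
$$\|AE\|_*+\|EA\|_*\lesssim2^{-\mu(i-l)}.\tag{6.1}$$

*Proof.* By Lemma 6.1, the function $F(t)=g(\gamma_{2^{-l}\cdot t}(x))\kappa(2^{-l}\cdot t,x)$ has $C^H$ norm $\lesssim\|g\|_{(l)}$. We have $Ag(x)=\int F(2^{l-i}\cdot t)\,d\varsigma$. Expand $F$ by Taylor's formula with remainder of order $H$. The monomials with $\deg\beta<\mu$ integrate to zero, and all other terms are $O(2^{-\mu(i-l)}\|g\|_{(l)})$.

Apply this to $A$ with $g=E(\cdot,y)$, and to the transpose of $A$ with $g=E(x,\cdot)$. Doubling gives the remaining claims. ∎

The uniformity in $\delta$ in the second part of the next lemma is what makes the argument work.

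**Lemma 6.3.** *Let $0<\delta\le1$, let $\varsigma\in C_0^\infty(B^q(a))$, and set*
$$Af(x)=\int f(\eta_{\delta(2^{-j}\cdot t)}(x))\,\kappa(\delta(2^{-j}\cdot t),x)\,\varsigma(t)\,dt.$$
*The following hold uniformly in $j$ and $\delta$.*

1. *$\delta^{n+H}A$ is a bump of scale $j$.*
2. *Let $\gamma$ be controlled, $\Gamma_tf=f\circ\gamma_{2^{-j}\cdot t}$, and $\|g\|_{(j)}\lesssim1$. Then $\|\partial_t^\beta(\Gamma_t\,gA\,\Gamma_t^{-1})\|_*\lesssim1$ for $|t|<a$ and $|\beta|\le H$.*

*Proof.* Work in a chart $\Phi=\Phi_{x_0,j}$, with $|u|<3/4$. By Lemma 6.1, $\hat\eta_{\delta t}(u)=u+\delta G(t,u)$, where $G$ is bounded in $C^\infty$ uniformly in $\delta$. Moreover $G(0,u)=0$ and $\partial_tG(0,u)=(Y_1|\cdots|Y_q)(u)$. Locally in $u$, we may therefore replace $n$ of the variables $t_\alpha$ by $w=G(t,u)$ and integrate out the others. We get
$$Af(\Phi(u))=\int f(\Phi(u+\delta w))\,k(u,w)\,dw,$$
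with $k$ bounded in $C^\infty$ and supported where $|w|\lesssim a$. So the kernel of $A$ at $(\Phi(u),\Phi(u'))$ is $\delta^{-n}k(u,(u'-u)/\delta)$, divided by the Jacobian of $\Phi$ at $u'$. Centering the chart at $y$ gives the bound for $A(\cdot,y)$. The transpose of $A$ has the same form as $A$, and (1) follows.

For (2) we may take $g=1$, since $\Gamma_tg\Gamma_t^{-1}$ is multiplication by $g\circ\gamma_{2^{-j}\cdot t}$. For $|u|<1/2$,
$$\hat\gamma_t^{-1}(\hat\gamma_t(u)+\delta w)=u+\delta w',\qquad w'=\int_0^1(D\hat\gamma_t^{-1})(\hat\gamma_t(u)+\epsilon\delta w)\,w\,d\epsilon .$$
The function $w'$ is bounded in $C^\infty$ in $(t,u,w)$, uniformly in $\delta$, and $\partial w'/\partial w=I+O(a)$. Changing variables,
$$\Gamma_tA\Gamma_t^{-1}f(\Phi(u))=\int f(\Phi(u+\delta w'))\,k_t(u,w')\,dw',$$
with $k_t(u,w')$ bounded in $C^\infty$ in all variables and supported where $|w'|\lesssim a$.

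Thus every $t$-derivative of the kernel is $O(\delta^{-n}/v_j(x_0))$ and is supported where $|u-u'|\lesssim a\delta$. Centering the chart at $x$, and then at $y$, bounds its integral in each variable. ∎

Taking $\delta=1$, we see that $Q_k$ and $D_k$ are bumps of scale $k$. The operators $D_k$ ($k\ge1$) and $I-Q_k$ are pieces of scale $k$ to which Lemma 6.2 applies with $\mu=H$. The same is true of their adjoints, so
$$\|D_kD_l\|_*+\|D_k^*D_l\|_*+\|D_kD_l^*\|_*\lesssim2^{-H|k-l|}.\tag{6.2}$$

Curvature is used only through the following result. It is stated in coordinates in [Str17], and a partition of unity gives the version here.

**Lemma 6.4** ([Str17, Lemma 10.6, Case I]). *Let $A^1,A^2$ be pieces of scales $i_1,i_2$ along controlled families which generate the geometry on $O$. Suppose their amplitudes are supported over a fixed compact subset of $O$. Suppose their measures have densities in a bounded subset of $C_0^\infty$, with mean zero whenever the scale is positive. If $a$ is small enough, then $\|A^1A^2\|_2\lesssim2^{-\epsilon|i_1-i_2|}$ for some $\epsilon>0$.*

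## 7. Proofs: Sobolev spaces

For a sequence of operators $G_j$, let $[\![G_j]\!]_p$ be the norm of $(f_j)\mapsto(G_jf_j)$ on $L^p(\ell^2)$.

**Lemma 7.1.** *Let $r\ge1$, $|b|,|b'|\le r$, and $G_j=D_{j+b}A_jD_{j+b'}$. Suppose $A_j$ has reach $2^{r-j}$ and $\|A_j\|_*\le2^r$. If $\|G_j\|_*\le1$ and $\|G_j\|_2\le\tau\le1$, then $[\![G_j]\!]_p\lesssim r\,\tau^{p_\flat}$ for $1<p<\infty$.*

*Proof.* Since $D_k$ is a bump, $|D_kg(x)-D_kg(x')|\lesssim2^k\rho(x,x')\|g\|_{L^\infty}$. Therefore
$$\int_{\rho(x,y)>2\rho(x,x')}|G_j(x,y)-G_j(x',y)|\,dy\lesssim\min\{1,2^{2r+j}\rho(x,x')\}.$$
The left side vanishes unless $\rho(x,x')\lesssim2^{r-j}$, so its sum over $j$ is $O(r)$. The same holds for the transposes.

The vector-valued Calderón–Zygmund theorem on spaces of homogeneous type (see [CW71]) gives $[\![G_j]\!]_p\lesssim r$ for all $1<p<\infty$. Interpolate this with $[\![G_j]\!]_2\le\tau$. ∎

*Proof of Proposition 4.2.* By (6.2) and Lemma 7.1,
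$$[\![D_{j+b}D_j]\!]_p\lesssim2^{-(H-1)|b|}.\tag{7.1}$$
So $\mathcal I\mathcal S$ is bounded on $\mathcal X^p_s$. By Lemma 6.2, $\mathcal S$ maps $\mathcal X^p_s$ continuously into distributions.

For a large integer $k_0$, put $\widetilde D_l=\sum_{|k-l|\le k_0}D_k$ and $R_0=\sum_{|k-l|>k_0}D_kD_l$. By (6.2) and the Cotlar–Stein lemma, $\|R_0\|_2<1$, and on $L^2$
$$I-R_0=\sum_lD_l\widetilde D_l=\sum_l\widetilde D_lD_l .$$

Expand $D_lR_0^\nu D_k$ as a sum of products of $2\nu+2$ operators $D$. Let $b_0,\dots,b_{2\nu}$ be the differences of consecutive indices. At least $\nu$ of them exceed $k_0$ in absolute value. For fixed $b_i$, pair adjacent factors in the two possible ways, apply (7.1), and take the geometric mean. This bounds the $[\![\cdot]\!]_p$ norm of the product by $C^{\nu+1}2^{-(H-1)\sum|b_i|/2}$.

Summing over the $b_i$, the matrix $(D_lR_0^\nu D_k)_{l,k}$ has norm at most $C(C2^{-k_0})^\nu$ on $\mathcal X^p_s$. Hence for $k_0$ large, uniformly for $p$ in a compact interval (which we may take to contain $2$), the matrix
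$$\mathcal G_{lk}=\sum_{\nu\ge0}(\nu+1)\widetilde D_lR_0^\nu\widetilde D_k=\widetilde D_l(I-R_0)^{-2}\widetilde D_k$$
is bounded on $\mathcal X^p_s$.

For $f\in L^2$ we have $\mathcal S\mathcal G\mathcal If=f$. This identity extends to the completion and shows that $\mathrm{NL}^p_s$ embeds in the distributions. Finitely supported sequences are mapped by $\mathcal S$ into $C^\infty$, so $\mathcal S$ maps $\mathcal X^p_s$ into $\mathrm{NL}^p_s$.

Finally, the maps $f\mapsto(D_kf)$ and $f\mapsto(D_k^*f)$ are bounded from $L^p$ to $L^p(\ell^2)$. For $p=2$ this follows from (6.2), and for other $p$ from the kernel estimate in Lemma 7.1. By duality, $\mathcal S:\mathcal X^p_0\to L^p$ is bounded. Thus $\mathrm{NL}^p_0=L^p$. ∎

We record a consequence. Let $A=\sum_jZ_j$, where $\sum_j(\|Z_jf\|_{L^2}+\|Z_j^*f\|_{L^2})\le C_A\|f\|_{C^H}$. In every application below, this qualitative condition follows from Lemma 6.2. Then $\mathcal IA\mathcal S$ is the matrix $(D_kAD_l)$. Splitting it into diagonals gives, for any real $m$ with $|s|,|s+m|<\sigma$,
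$$\|A\|_{\mathrm{NL}^p_{s+m}\to\mathrm{NL}^p_s}\lesssim\sum_{b,b'\in\mathbb Z}2^{bs-b'(s+m)}\,[\![2^{-jm}D_{j+b}Z_jD_{j+b'}]\!]_p.\tag{7.2}$$

### 7.1 Proof of Theorem 4.3

We first claim that, for some $\epsilon>0$,
$$\|T_iD_l\|_*+\|D_lT_i\|_*\lesssim2^{(l-i)m},\qquad\|T_iD_l\|_2+\|D_lT_i\|_2\lesssim2^{(l-i)m-\epsilon|l-i|}.\tag{7.3}$$
For $l<i$, use (6.1) with $\mu=m+\epsilon$. This is allowed because the set of degrees is discrete. For $l\ge i$ the claims are trivial, except for the second one when $m=0$, which is Lemma 6.4.

Put $G_i=D_{i+b}T_iD_{i+b'}$. Then
$$\|G_i\|_*\lesssim2^{-\epsilon|b|+C|b'|}.$$
For $b\le0$ this follows from (6.1). For $b>0$, the function $T_i[D_{i+b'}(\cdot,y)]$ has $\|\cdot\|_{(i)}$ norm $\lesssim2^{C|b'|}/v_i(y)$, and is supported within distance $C2^{|b'|-i}$ of $y$. Apply Lemma 6.2 to $D_{i+b}$, and use doubling.

Taking a geometric mean with (7.3), and decreasing $\epsilon$, we obtain
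$$2^{-b'm}\|G_i\|_*\lesssim1,\qquad2^{-b'm}\|G_i\|_2\lesssim2^{-\epsilon(|b|+|b'|)}.$$
By Lemma 7.1, the right side of (7.2) is at most a constant times
$$\sum_{b,b'}2^{(b-b')s}(1+|b|+|b'|)\,2^{-\epsilon p_\flat(|b|+|b'|)}.$$
This converges for $|s|<\epsilon p_\flat$. Exchanging the roles of $b$ and $b'$ gives boundedness for $|s+m|<\epsilon p_\flat$. Interpolation completes the proof. ∎

## 8. Proofs: An almost commuting decomposition

Let $h\ge1$ be an integer, and put
$$\delta=2^{-dh},\qquad h'=(d(n+1)+1)h,\qquad\langle b\rangle=\operatorname{dist}(b,[h,h']).$$
Define
$$P_jf(x)=\int f(\eta_{\delta(2^{-j}\cdot t)}(x))\phi(t)\,dt,\qquad\Delta_j=P_j-P_{j-1},\qquad\Lambda_j=Q_{j+h'}-Q_j .$$
Note that $\Lambda_j=\sum_{j<k\le j+h'}D_k$ and $\|\Lambda_j\|_*\lesssim1$. We use two descriptions of $\Delta_j$.

- It is a piece of scale $j+h$ to which Lemma 6.2 applies with $\mu=H$. To see this, substitute $t'_\alpha=2^{-(d-d_\alpha)h}t_\alpha$.
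- By Lemma 6.3(1), $2^{-H(h'-h)}\Delta_j$ is a bump of scale $j$.

Choose real smooth functions $\chi_{j,\iota}$ with $\sum_\iota\chi_{j,\iota}^2=1$ and $\|\chi_{j,\iota}\|_{(j)}\lesssim1$, supported in boundedly overlapping balls of radius $2^{-j}$. These are obtained by transplanting a fixed cutoff through the charts centered at a maximal $\xi2^{-j}$-separated set, and normalizing.

Let $\omega_{j,\iota}$ be independent random signs, and put $w_j=\sum_\iota\omega_{j,\iota}\chi_{j,\iota}$. Then $\|w_j\|_{(j)}\lesssim1$ and $\mathbb Ew_j^2=1$. For an integer $J\ge0$, set
$$U_j=\Lambda_jw_j\Delta_j,\qquad V_j=\Lambda_jw_j\Lambda_j,\qquad U=\sum_{j>J}U_j,\qquad V=\sum_{j>J}V_j .$$
In this section, constants do not depend on $h$, $J$, or the signs.

**Lemma 8.1.** *Let $j\ge1$ and $\|g\|_{(j)}\lesssim1$.*

1. *$\|D_k\Delta_j\|_*+\|\Delta_jD_k\|_*\lesssim2^{-H\langle k-j\rangle}$.*
2. *$\|(I-\Lambda_j)g\Delta_j\|_*\lesssim2^{-Hh}$.*
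3. *$\|D_kU_j\|_*+\|U_jD_k\|_*\lesssim2^{-H\langle k-j\rangle/2}$.*
4. *$\|D_kg\Delta_jD_l\|_*\lesssim2^{-H|k-l|/2}$, provided that $k\ge j$ or $g=1$.*
5. *If $T_i$ is a piece of scale $i\ge j$, then $\|[T_i,U_j]\|_*\lesssim2^{j-i}+2^{-h}$.*

*Proof.* (1) Apply (6.1). Use the first description of $\Delta_j$ when $k\le j+h$, and the second when $k\ge j+h'$.

(2) Write $I-\Lambda_j=(I-Q_{j+h'})+Q_j$. By the second description, the first term contributes $O(2^{H(h'-h)}2^{-Hh'})$. Since $Q_jg$ is a bump of scale $j$, the first description shows that the second term contributes $O(2^{-Hh})$.

(3) The bound for $U_jD_k$ follows from (1). For $D_kU_j$ with $k>j+h'$, use (6.2). If $k\le j+h$, then (2) and (6.1) give
$$\|D_kU_j\|_*\lesssim2^{-Hh}+\|D_kw_j\Delta_j\|_*\lesssim2^{-H(j+h-\max(j,k))}.$$
When $k<j$, the last step uses the first claim of Lemma 6.2 at scale $j$, applied to $D_k(x,\cdot)w_j$. In that case we also have $\|D_k\Lambda_j\|_*\lesssim2^{-H(j-k)}$, and we take the geometric mean.

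(4) Put $A=g\Delta_j$, and let $\Gamma_t$ be as in Lemma 6.3 with $\gamma=\eta$. Suppose $k>j':=\max(j,l)$. The function
$$F(t)=(\Gamma_\tau A\Gamma_\tau^{-1})(\Gamma_\tau D_l),\qquad\tau=2^{j-j'}\cdot t,$$
has $H$ derivatives bounded in $\|\cdot\|_*$. This follows from Lemma 6.3(2) and the fact that $D_l$ is a bump of scale $l\le j'$.

Now $D_kAD_l=\int F(2^{j'-k}\cdot t)\varsigma(t)\,dt$, where the density $\varsigma$ of $D_k$ has vanishing moments up to order $H$. Taylor's formula gives
$$\|D_kAD_l\|_*\lesssim2^{-H(k-\max(j,l))}.$$
The same bound holds for $D_lAD_k$, on writing $D_lA\Gamma_\tau=(D_l\Gamma_\tau)(\Gamma_{-\tau}A\Gamma_{-\tau}^{-1})$. This proves (4) when $k,l\ge j$. If exactly one index is below $j$, take the geometric mean with (1). If both are, then $g=1$ and (1) suffices.

(5) By (2), we may replace $U_j$ by $A=w_j\Delta_j$. We have $T_i=\int\kappa_t\,\Gamma_{2^{j-i}\cdot t}\,d\varsigma(t)$, where $\kappa_t=\kappa(2^{-i}\cdot t,\cdot)$ and $\Gamma$ now corresponds to the family of $T_i$. Lemma 6.3(2) gives $\|[\Gamma_\tau,A]\|_*\lesssim|\tau|$, and $|2^{j-i}\cdot t|\lesssim2^{j-i}$. Also $\|[\kappa_t,A]\|_*\lesssim\delta$, directly from the definition of $P_j$. ∎

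**Proposition 8.2.** *The operators $U$, $V$, and $I-P_J=\sum_{j>J}\Delta_j$ have norm $O(h^4)$ on every $\mathrm{NL}^p_s$.*

*Proof.* Let $Z_j$ be $U_j$, $V_j$, or $\Delta_j$, and put $\langle b\rangle_0=\operatorname{dist}(b,[0,h'])$. Then $Z_j$ has reach $\lesssim2^{-j}$, $\|Z_j\|_*\lesssim1$, and
$$\|D_kZ_j\|_*+\|Z_jD_k\|_*\lesssim2^{-H\langle k-j\rangle_0/2},\qquad\|D_kZ_jD_l\|_*\lesssim h^22^{-H|k-l|/3}.$$
The first bound follows from Lemma 8.1 and (6.2). The second is Lemma 8.1(4) when $Z_j=\Delta_j$. In the other cases, expand each $\Lambda_j$.

- A term $D_kD_{k'}w_j\Delta_jD_l$ is bounded by both $2^{-H|k-k'|}$ and $2^{-H|k'-l|/2}$.
- A term $D_kD_{k'}w_jD_{l'}D_l$ is bounded by each of $2^{-H|k-k'|}$, $2^{-H|k'-l'|}$, and $2^{-H|l'-l|}$, by (6.1).

Geometric means give the second bound, and then
$$\|D_{j+b}Z_jD_{j+b'}\|_*\lesssim h^2\,2^{-\frac H8(|b-b'|+\langle b\rangle_0+\langle b'\rangle_0)}.$$
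By Lemma 7.1, the $[\![\cdot]\!]_p$ norm obeys the same bound with an extra factor $1+|b|+|b'|$. Since $H/8\ge\sigma+1$, the sum in (7.2) is $O(h^4)$. ∎

Let $\Omega$ be an open convex set of exponents meeting the line $1/p=1/2$, and let $A$ be an operator of order $m$ which depends on $h$. We call $A$ *negligible on $\Omega$* if, for every compact $\Omega'\subset\Omega$, there is $c>0$ such that the norm of $A$ at each $z\in\Omega'$ is at most $C_z2^{-ch}$.

**Lemma 8.3.** *Suppose $A$ has norm $O(h^8)$ at each point of $\Omega$, and that for some $c,C>0$,*
$$\|D_kAD_l\|_2\lesssim2^{km-ch+C|k-l|}.\tag{8.1}$$
*Then $A$ is negligible on $\Omega$.*

*Proof.* Choose $z_*=(s_*,1/2)\in\Omega$ and $\tau>0$ with $(s_*\pm\tau,1/2)\in\Omega$. Put $c_{kl}=2^{ks_*-l(s_*+m)}\|D_kAD_l\|_2$. The bounds at $(s_*\pm\tau,1/2)$ give $c_{kl}\lesssim h^82^{-\tau|k-l|}$. A geometric mean with (8.1) gives $c_{kl}\lesssim2^{-c'h-\tau|k-l|/2}$. By Schur's test, $A$ has norm $O(2^{-c'h})$ at $z_*$.

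Given $\Omega'$, there is $\theta>0$ such that every $z\in\Omega'$ equals $\theta z_*+(1-\theta)z_1$ for some $z_1\in\Omega$. Interpolate between $z_*$ and $z_1$. ∎

**Proposition 8.4.**

1. *The operator $I-P_J-\mathbb E[VU]$, of order $0$, is negligible on $(-\sigma,\sigma)\times(0,1)$.*
2. *If $T$ is a Radon system and $\Omega$ is admissible, then $[T,U]$ is negligible on $\Omega$. Here $U$ acts on each component.*

*Proof.* In both cases, Proposition 8.2 supplies the first hypothesis of Lemma 8.3. It remains to check (8.1).

(1) By independence, the operator equals $\sum_{j>J}Z_j$, where
$$Z_j=\Delta_j-\mathbb E[\Lambda_jw_j\Lambda_j^2w_j\Delta_j].$$
Remove the three factors $\Lambda_j$, from right to left, by Lemma 8.1(2). Since $\mathbb Ew_j^2=1$, this gives $\|Z_j\|_*\lesssim2^{-Hh}$. Lemma 8.1(1) also gives $\|Z_jD_l\|_*\lesssim2^{-H\langle l-j\rangle}$. Hence $\sum_j\|Z_jD_l\|_*\lesssim h2^{-Hh}$.

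(2) By the Leibniz rule, we may assume that $T=\sum2^{im}T_i$ is a single Radon operator. If $|k-l|>h/8$, then (8.1), with $C$ large, follows from the bound $O(h^4)$ at a point with $p=2$. So suppose $|k-l|\le h/8$, and put $\tau=1/(8m+8)$.

First consider $|i-k|>\tau h$. By (7.3) and the bound $\|U\|_2\lesssim h^4$,
$$\sum_{|i-k|>\tau h}2^{im}\big(\|D_kT_i\|_2+\|T_iD_l\|_2\big)\|U\|_2\lesssim h^4\,2^{km-\epsilon\tau h+C|k-l|}.$$

Now let $|i-k|\le\tau h$. Let $\mathcal J$ be the set of $j$ with $h/2\le k-j\le2h'$. By Lemma 8.1(3),
$$\sum_{j\notin\mathcal J}\|D_k[T_i,U_j]D_l\|_2\lesssim\sum_{j\notin\mathcal J}\big(\|U_jD_l\|_*+\|D_kU_j\|_*\big)\lesssim2^{-h/4}.$$
The set $\mathcal J$ has $O(h)$ elements. For each of them $i-j\ge3h/8$, so $\|[T_i,U_j]\|_*\lesssim2^{-h/4}$ by Lemma 8.1(5). Therefore
$$\sum_{|i-k|\le\tau h}2^{im}\|D_k[T_i,U]D_l\|_2\lesssim h^2\,2^{km+m\tau h-h/4}\le h^2\,2^{km-h/8}.$$
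This proves (8.1). ∎

## 9. Proofs: Parametrices

**Lemma 9.1.** *Let $S:\mathrm{NL}^p_s\to\mathrm{NL}^p_{s+m}$ be bounded for one pair $(s,p)$, and put $\widetilde S=\mathbb E[VSU]$. Then for every $s_1\in(-\sigma,\sigma-m)$ and $1<p_1<\infty$,*
$$\|\widetilde S\|_{\mathrm{NL}^{p_1}_{s_1}\to\mathrm{NL}^{p_1}_{s_1+m}}\lesssim2^{C_1h}\|S\|.$$
*The exponent $C_1$ depends only on the geometry, $\sigma$, and $H$.*

*Proof.* For smooth $f$, Lemma 6.2 shows that $U_jf$ and $V_jf$ are $O_{h,f}(2^{(\sigma-H)j})$ in each of our Sobolev norms. The proof of Proposition 8.2 applies to any partial sum. Hence, for fixed $h$,
$$\text{the series for }U\text{ and }V\text{ converge strongly, uniformly in the signs.}\tag{9.1}$$
By independence, $\widetilde S=\sum_{j>J}\Lambda_jB_j\Delta_j$, where $B_j=\mathbb E[w_j\Lambda_jS\Lambda_jw_j]$ has the kernel
$$B_j(x,y)=\sum_\iota\chi_{j,\iota}(x)\chi_{j,\iota}(y)\cdot\big(\Lambda_jS[\Lambda_j(\cdot,y)]\big)(x).$$
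In particular, $B_j$ has reach $\lesssim2^{-j}$.

Lemma 6.2 gives pointwise bounds for the kernel of $D_kD_l$. Together with Proposition 4.2, they imply
$$\|D_l(\cdot,y)\|_{s,p}\lesssim2^{ls}v_l(y)^{1/p-1},\qquad|D_kf(x)|\lesssim2^{-k(s+m)}v_k(x)^{-1/p}\|f\|_{s+m,p}.$$
Sum these over $j<k,l\le j+h'$ and use doubling. We get $|B_j(x,y)|\lesssim2^{Ch-jm}\|S\|/v_j(x)$, and so $\|2^{jm}B_j\|_*\lesssim2^{Ch}\|S\|$.

By (6.2) and Lemma 8.1(1), after increasing $C$,
$$\|2^{jm}D_{j+b}\Lambda_jB_j\Delta_jD_{j+b'}\|_*\lesssim2^{Ch}\|S\|\,2^{-H(|b|+|b'|)}.$$
Now apply Lemma 7.1 and (7.2), with $-m$ in place of $m$. ∎

**Proposition 9.2.** *Let $\Omega$ be admissible for $T$, and let $\Sigma\subset\Omega$ be a compact segment with endpoint $z_1$. There is $\theta_0>0$ with the following property.*

*Let $z'\in\Sigma$ and $z''=(1-\theta)z'+\theta z_1$, where $0\le\theta\le\theta_0$. If $S$ is a left parametrix at $z'$, then there are $h$, $J$, and operators $\widetilde S$, $R$ such that*
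$$\widetilde ST=I-P_J-R.$$
*At both $z'$ and $z''$ we have $\|R\|\le1/2$ on the domain of $T$, and $2^h+\|\widetilde S\|\le C(1+\|S\|)^C$ with $C$ independent of $S$. If $ST=I$, we may take $J=0$.*

*Proof.* Put $\widetilde S=\mathbb E[VSU]$, and define $R$ by the stated identity. Writing $UT=TU-[T,U]$, we have at $z'$
$$R=\big(I-P_J-\mathbb E[VU]\big)+\mathbb E\big[VS[T,U]\big]+\mathbb E\big[V(I-ST)U\big].$$
By Propositions 8.2 and 8.4, the first two terms have norm $\lesssim(1+\|S\|)2^{-ch}$. Here $c\in(0,1)$ can be chosen independent of $z'\in\Sigma$.

The last term vanishes if $ST=I$. In general $I-ST$ is compact, so by (9.1) this term tends to $0$ in norm as $J\to\infty$. For each $h$, choose $J$ so that its norm is at most $2^{-h}$.

At $z_1$, Lemma 9.1 and Proposition 8.2 give $\|R\|\lesssim(1+\|S\|)2^{C_1h}$. Set $\theta_0=c/(2c+2C_1)$. By interpolation,
$$\|R\|\lesssim(1+\|S\|)\,2^{-ch/2}$$
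at both $z'$ and $z''$. Take the least $h$ for which this bound is at most $1/2$. The estimate for $\widetilde S$ follows from Lemma 9.1. ∎

Only the norms of $T$ and $[T,U]$ entered this proof. The constants are therefore uniform for $T=T'+\lambda T''$ with $\lambda$ bounded.

*Proof of Theorem 5.2.* Extend the segment from $z_0$ to $z$ slightly beyond $z$, to a point $z_1\in\Omega$. Choose $\theta\in(0,\theta_0]$ so that $z$ is one of the points
$$z^{(\nu)}=z_1+(1-\theta)^\nu(z_0-z_1),\qquad\nu=0,1,2,\dots$$
Suppose $T$ has a left parametrix at $z'=z^{(\nu)}$, and apply Proposition 9.2 with $z''=z^{(\nu+1)}$. The operator $P_J$ has a smooth kernel and is therefore compact. So $(I-R)^{-1}\widetilde S$ is a left parametrix at $z''$. The number of steps needed to reach $z$ does not depend on $S_0$, and (1) follows.

For (2), note that $Tf$ lies in the target space at every point between $z_0$ and $z$. Suppose $f$ lies in the domain space at $z'$. Then $u=\widetilde STf+P_Jf$ lies in the domain spaces at both $z'$ and $z''$. Hence so does $f=\sum_{i\ge0}R^iu$. Induction on $\nu$ finishes the proof. ∎

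*Proof of Theorem 5.3.* Suppose $\lambda-T$ is Fredholm on one $L^p$. By Theorem 5.2(1), both $\lambda-T$ and its adjoint have left parametrices on every $L^p$, $1<p<\infty$. So $\lambda-T$ is Fredholm on all of them. By Theorem 5.2(2), the null spaces of $\lambda-T$ and of its adjoint do not depend on $p$. This proves everything except (1.2).

For (1.2), we may assume that $p>2$, by duality, and that $\lambda$ is bounded. Use the chain above, with $s=0$, from the exponent $2$ to $p$. Consider one step, from $p_1$ to $p_2>p_1$, and let $\Theta=1+\|(\lambda-T)^{-1}\|_{L^{p_1}\to L^{p_1}}$. Proposition 9.2, with $J=0$, gives
$$\|f\|_{L^{p_2}}\lesssim\Theta^C\|(\lambda-T)f\|_{L^{p_2}}+\|P_0f\|_{L^{p_2}}.$$
By Lemma 6.3(1),
$$\|P_0f\|_{L^\infty}\lesssim2^{Ch}\|f\|_{L^{p_1}}\lesssim\Theta^{C}\|(\lambda-T)f\|_{L^{p_2}}.$$
Thus the resolvent has norm $\lesssim\Theta^C$ on $L^{p_2}$. The number of steps is independent of $\lambda$, and (1.2) follows. ∎

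### 9.1 Proof of Theorem 1.2

Identify $G$ with $\mathbb R^n$ by exponential coordinates, and let $T_i$ be the terms of (1.3). Replacing $\varsigma$ by a dyadic dilate, we may assume that its support is small. After reparametrizing the dilations and grouping terms, we may also assume $e_i\ge1$.

Apply Remark 3.5, with $O$ a ball about the identity. On $O$, the resulting $X_\alpha$ are left invariant and homogeneous of degree $d_\alpha$. Extend them to $G$ as such, and define $Q_k$ on $G$ for all $k\in\mathbb Z$. By (7.3), interpolation, and invariance under translations and dilations,
$$\|T_i(I-Q_k)\|_{L^p(G)\to L^p(G)}\lesssim2^{-\epsilon_p(k-i)},\qquad k\ge i.\tag{9.2}$$

Let $\chi\in C_0^\infty(O)$ equal $1$ near the identity. Write $T^+=\sum_{i\ge0}T_i$ and $T^-=\sum_{i<0}T_i$. By (9.2), each $T_i\chi$ is compact on $L^p(G)$. For $i<0$ and $k=\lfloor i/2\rfloor$, Young's inequality shows that the norm of $Q_k\chi$ is exponentially small in $|i|$. By (9.2), the same holds for $T_i\chi$. So $T^-\chi$ is compact, and (1.3) converges in $L^p$ for $f\in C_0^\infty(G)$.

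On the torus, consider the Radon system
$$A_\lambda f=\big((\lambda-T^+)\chi f,\ (1-\chi)f\big).$$
Suppose $\lambda-T$ is invertible on $L^{p_0}(G)$. Since $T^-\chi$ is compact,
$$(u,v)\mapsto1_O(\lambda-T)^{-1}1_Ou+v$$
is a left parametrix for $A_\lambda$ on $L^{p_0}$. Theorem 5.2 gives a left parametrix $S$ on $L^p$.

Given $f\in C_0^\infty(G)$, let $f_k$ be the multiple of $f(2^k\cdot x)$ with the same $L^p$ norm as $f$. Then $f_k\to0$ weakly, so $(I-SA_\lambda)f_k\to0$ in norm. For large $k$,
$$\|A_\lambda f_k\|_{L^p}=\Big\|\Big(\lambda-\sum_{i\ge-k}T_i\Big)f\Big\|_{L^p}.$$
Letting $k\to\infty$ gives $\|f\|_{L^p}\le\|S\|\,\|(\lambda-T)f\|_{L^p}$.

The adjoint of $T$ has the same form as $T$, so $\lambda-T$ is invertible on $L^p(G)$. The bound for $\|S\|$ in Theorem 5.2 gives (1.2). ∎

## 10. Optimality

We show that neither the curvature condition nor the requirement of a common geometry can be dropped.

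**Proposition 10.1.** *There is an operator (1.1) on $\mathbb R$, with $\gamma$ real analytic and the curvature condition failing only at $0$, whose spectral radius on $L^p$ is strictly increasing in $p$.*

*Proof.* Let $Tf(x)=\psi(x)\int f(e^tx)K(t)\,dt$. Here $0\le\psi\le1$ is a cutoff equal to $1$ near $0$, and $K\ge0$ is a nonzero smooth function supported in $(0,a)$. The norm of $T$ on $L^p$ is at most $\lambda_p=\int e^{-t/p}K(t)\,dt$.

Let $f_\epsilon(x)=x^{\epsilon-1/p}1_{(0,1)}(x)$. Near $0$ we have $Tf_\epsilon=(\lambda_p+O(\epsilon))f_\epsilon$. As $\epsilon\downarrow0$, the $L^p$ mass of $f_\epsilon$ concentrates at $0$. So $\lambda_p$ is an approximate eigenvalue, and it equals the spectral radius. ∎

On $\mathbb R^2$, consider
$$\gamma^1_t(x,y)=(x-t,\ y-t^3),\qquad\gamma^2_t(x,y)=(x-t^3,\ y-tx+t^4/2).$$
These are $\exp(-t\partial_x-t^3\partial_y)$ and $\exp(-tx\partial_y-t^3\partial_x)$, so both satisfy the curvature condition everywhere. Let $\psi$ and $\zeta$ be real cutoffs equal to $1$ near the origin, with $\zeta$ even and of small support. Set
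$$T^\nu f=\psi\cdot\mathrm{p.v.}\!\int(\psi f)\circ\gamma^\nu_t\;\frac{\zeta(t)\,dt}{\pi t},\qquad\nu=1,2.$$

**Theorem 10.2.** *The spectrum of $T^1+T^2$ on $L^2$ is purely imaginary. For $1<p<\infty$, its spectrum on $L^p$ contains the solutions of $\lambda^2=-2+2i\cot(\pi/p)$. These are not purely imaginary unless $p=2$.*

*Proof.* Each $\gamma^\nu_t$ preserves area and has inverse $\gamma^\nu_{-t}$. Hence $T^1+T^2$ is skew-adjoint.

Conjugate by the dilation $(x,y)\mapsto(\epsilon x,\epsilon^2y)$, and replace $t$ by $\epsilon t$. The two families become
$$(x-t,\ y-\epsilon t^3)\quad\text{and}\quad(x-\epsilon^2t^3,\ y-tx+\epsilon^2t^4/2).$$
Let $\mathcal H$ denote the Hilbert transform. We claim that for $f\in C_0^\infty(\{x\ne0\})$, the conjugated operator applied to $f$ converges in $L^p$, as $\epsilon\to0$, to
$$Bf=\mathcal H_xf+\operatorname{sgn}(x)\,\mathcal H_yf .$$

This is clear for any bounded range of $t$. So it suffices to bound the contribution of $r<|t|\le2r$, for $r\ge1$, uniformly in $\epsilon$. Its $L^1$ norm is $O(1)$. For the first family, its $L^\infty$ norm is $O(r^{-1})$.

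If the second curve meets the support of $f$ at some $|t|\le2r$, then $|x|+\epsilon^2r^3\gtrsim1$. Its second coordinate, as a quartic polynomial in $t/r$, then has a nonconstant coefficient of size $\gtrsim r$. The sublevel set estimate for polynomials bounds the $L^\infty$ norm by $O(r^{-1/4})$. The resulting $L^p$ bounds are summable over dyadic $r$, which proves the claim.

By density, every approximate eigenvalue of $B$ on $L^p$ is one for $T^1+T^2$. On functions $g(x)k(y)$, with $k$ a Schwartz function of positive frequencies, $B$ acts as $\mathcal H-i\operatorname{sgn}$ on $g$. The spectrum of this operator is classical [GK92], and we recall the computation we need.

Put $\tau=\tan(\pi/2p)$, $g_0=|x|^{-1/p}$, and $g_1=\operatorname{sgn}(x)g_0$. Then $\mathcal Hg_0=\tau g_1$ and $\mathcal Hg_1=-\tau^{-1}g_0$. So $\mathcal H-i\operatorname{sgn}$ has an eigenfunction $g$ in the span of $g_0$ and $g_1$ for each $\lambda$ with
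$$\lambda^2=(\tau-i)(-\tau^{-1}-i)=-2+2i\cot(\pi/p).$$

The function $[\mathcal H,1_{\{|x|<1\}}]g$ is bounded near $0$, has logarithmic singularities at $\pm1$, and is $O(1/|x|)$ at infinity. Hence it lies in $L^p$. By homogeneity, $[\mathcal H,1_{\{|x|<r\}}]g$ has the same $L^p$ norm for every $r$.

Therefore $(\mathcal H-i\operatorname{sgn}-\lambda)(g1_{\{1<|x|<r\}})$ stays bounded in $L^p$ as $r\to\infty$, while $\|g1_{\{1<|x|<r\}}\|_{L^p}\to\infty$. So $\lambda$ is an approximate eigenvalue. ∎
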